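\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title{Area-minimizing capillary cones at every contact angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every contact angle the capillary energy in $\bR^8_+$ has a minimizing cone with an isolated singularity. Boundary singularities of codimension $7$ therefore occur at all angles; examples were known only near $0$, $\pi/2$ and $\pi$. More generally, we show that the $O(n-k)\times O(k)$-invariant cones of Firester, Tsiamis and Wang are strictly minimizing at all angles for all but sixteen pairs $(n,k)$ with $n\ge7$. This includes every pair for which they conjectured minimality. The proof is an explicit sub-calibration and can be checked by hand.
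\end{abstract}

\maketitle

\section{Introduction}

A liquid at rest in a container is described by the Gauss free energy, which charges for the free interface, for the wetted part of the wall, and for gravity. At a point of the wall where the adhesion coefficient is $\cos\theta$, blow-ups of a minimizer are cones in $\bR^{n+1}_+=\{z\ge0\}$ that minimize
\[
\cA^\theta(E)=\cH^n(\partial^*E\cap\{z>0\})-\cos\theta\,\cH^n(\partial^*E\cap\Pi),\qquad \Pi=\{z=0\}.
\]
Let $d(\theta)$ be the least $n$ for which such a cone can be non-flat. By $\ve$-regularity \cite{DM15} and dimension reduction, the boundary singular set of a minimizer has dimension at most $n-d(\theta)$.

Firester, Tsiamis and Wang \cite[Theorem 1.1]{FTW} proved that $d(\theta)\le7$ when $\theta$ is sufficiently close to $0$, $\frac\pi2$ or $\pi$. Their Conjecture 1.6 predicts that $7$ is a lower bound for the codimension at every angle, and that it is attained at every angle. We prove the second assertion.

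\begin{theorem}\label{thm:main}
Let $\theta\in(0,\pi)$. For every $n\ge7$ there is a non-flat $\cA^\theta$-minimizing cone in $\bR^{n+1}_+$ with an isolated singularity. In particular $d(\theta)\le7$. There is also a minimizer in $\bR^{n+1}_+$ whose singular set is an $(n-7)$-dimensional subspace of $\Pi$.
\end{theorem}

Lower bounds have received more attention. Chodosh, Edelen and Li \cite{CEL} proved $d(\theta)\ge7$ near $\frac\pi2$, and showed that small angles are governed by the one-phase Bernoulli problem. That problem has a singular minimizer in dimension $7$ by De~Silva and Jerison \cite{DJ}, and none in lower dimensions according to the recent preprint \cite{OAI}. Building on Pacati, Tortone and Velichkov \cite{PTV}, Wang and Zhang \cite{WZ} proved that stable capillary cones with an isolated singularity are flat if $n=3,4$, if $n=5$ and $|\theta-90^\circ|<16.664^\circ$, or if $n=6$ and $|\theta-90^\circ|<4.580^\circ$. Their result, dimension reduction and Theorem~\ref{thm:main} give the following.

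\begin{corollary}
For every $\theta\in(0,\pi)$ we have $5\le d(\theta)\le7$. Moreover $d(\theta)\in\{6,7\}$ if $|\theta-90^\circ|<16.664^\circ$, and $d(\theta)=7$ if $|\theta-90^\circ|<4.580^\circ$.
\end{corollary}

Our examples are the cones $\bC_{n,k,\theta}$ of \cite[Theorem 1.2]{FTW}, defined for $1\le k\le n-2$ and $\theta\in(0,\frac\pi2]$. They are invariant under $O(n-k)\times O(k)$, and $\bC_{n,k,\pi/2}$ is half of the Lawson cone $C(\bS^{n-k-1}\times\bS^k)$. In \cite{FTW}, minimality is obtained by perturbation from the two ends of the range of angles. At the small-angle end that argument uses numerical verification and is stated for $n\le100$.

\begin{theorem}\label{thm:cones}
Let $n\ge7$ and $k\ge1$ satisfy one of the following:
\begin{itemize}
\item $k\le n-5$ and $(n,k)\ne(7,1)$;
\item $k=n-4$ and $n\ge9$;
\item $k=n-3$ and $n\ge10$;
\item $k=n-2$ and $n\ge17$.
\end{itemize}
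Then $\bC_{n,k,\theta}$ is strictly minimizing for $\cA^\theta$, for every $\theta\in(0,\frac\pi2]$.
\end{theorem}

This proves the conjecture stated before \cite[Conjecture 1.6]{FTW}, which has the thresholds $12$ and $20$ in place of $10$ and $17$.

\begin{remark}
Two questions remain open. We do not prove $d(\theta)\ge7$ for all $\theta$; by Theorem~\ref{thm:main}, this is all that is left of \cite[Conjecture 1.6]{FTW}. We also do not complete the classification in Theorem~\ref{thm:cones}. Its conclusion is false for $(7,1)$ and $(7,5)$, already at $\theta=\frac\pi2$ \cite{Sim}. We leave undecided the fourteen pairs $(7,3)$, $(7,4)$, $(8,4)$, $(8,5)$, $(9,6)$ and $(n,n-2)$ with $8\le n\le16$.
\end{remark}

\subsection{Outline of the argument}
We use sub-calibrations, introduced by De~Philippis and Paolini \cite{DP}, applied to Lawson cones in \cite{DM14,Liu}, and adapted to capillarity in \cite[\S2]{FTW}. Section~\ref{sec:prelim} proves the version we need. At intermediate angles the cone is not explicit, so Section~\ref{sec:cones} derives bounds for its generating curve that are uniform in $\theta$.

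In Section~\ref{sec:field} we regard the cone as a graph $|x|=R(y,z)$, as in \cite{FS}, and modify its normal along the rays in the $x$-direction. This gives one differential inequality on each ray, in the spirit of \cite{BDGG,Lawson,Lawlor}. In low dimensions the inequality cannot hold on the rays near the contact line. The main new ingredient is an additional field, tangent to the level sets of $R$ and zero at the contact line, which lets those rays borrow divergence from the others. Section~\ref{sec:seven} treats $(n,k)=(7,2)$, and Section~\ref{sec:higher} treats the other pairs.

\section{Preliminaries}\label{sec:prelim}

Put $m=n-k-1\ge1$. We write points as $(x,w)$, with $x\in\bR^{m+1}$ and $w=(y,z)\in\bR^k\times[0,\infty)$. Let $\bC$ be a cone, smooth away from the origin, that divides $\bR^{n+1}_+$ into $E_-$ and $E_+$. Let $\nu$ be its unit normal pointing into $E_+$.

We call $\bC$ \emph{minimizing} if $\cA^\theta(F;B)\ge\cA^\theta(E_-;B)$ for each ball $B$ and each Caccioppoli set $F\subset\bR^{n+1}_+$ with $F\triangle E_-\Subset B$. It is \emph{strictly minimizing} if, in addition, the difference for $B=B_1$ is at least $c\sigma^n$ whenever $F$ has no interface in $B_\sigma\cap\{z>0\}$, where $c>0$ is independent of $F$ and $\sigma$.

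\begin{lemma}\label{lem:cal}
Let $K=\{x=0\}\cup\{w=0\}$. Let $X$ be a $0$-homogeneous, locally Lipschitz vector field on $\bR^{n+1}_+\setminus K$ with
\[
|X|\le1,\qquad X=\nu\ \text{ on }\bC,\qquad X\cdot e_z=\cos\theta\ \text{ on }\Pi,\qquad \pm\dv X\ge0\ \text{ in }E_\pm .
\]
Then $\bC$ is minimizing, and so is $\bC\times\bR^l$ for all $l$. If $\dv X\not\equiv0$ in each of $E_\pm$, then $\bC$ is strictly minimizing.
\end{lemma}

\begin{proof}
Since $K$ has codimension at least two, there are Lipschitz cutoffs $\psi_i$ that vanish near $K$, increase to $1$ off $K$, and satisfy $\int_B|\nabla\psi_i|\to0$. The Gauss--Green formula gives
\[
\int(\mathbf 1_F-\mathbf 1_{E_-})\dv(\psi_iX)=\int_{\partial^*F\cap B\setminus\Pi}\psi_iX\cdot\nu_F-\int_{\bC\cap B}\psi_i-\cos\theta\int_\Pi\psi_i(\mathbf 1_F-\mathbf 1_{E_-}).
\]
Letting $i\to\infty$, we obtain
\[
\int_{F\triangle E_-}|\dv X|\le\cA^\theta(F;B)-\cA^\theta(E_-;B).
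\]
The same argument applies to $\bC\times\bR^l$, with $X$ constant in the new variables. If $F$ has no interface in $B_\sigma\cap\{z>0\}$, then $F\triangle E_-$ contains one of the sets $E_\pm\cap B_\sigma$, up to a null set. By homogeneity the integral is then at least $c\sigma^n$.
\end{proof}

\section{$O(n-k)\times O(k)$-invariant capillary cones}\label{sec:cones}

\subsection{ODE reduction}
An invariant cone is generated by a unit speed curve $\Gamma(t)=(r,s,z)$ in the unit sphere of the orbit space, where $r=|x|$ and $s=|y|$. Write $\nu=(\nu_r,\nu_s,\nu_z)$, so that $\nu'=c\,\Gamma'$ and $\Gamma''=-\Gamma-c\nu$ for a function $c$. Set
\[
a=-\nu_r/r,\qquad b=\nu_s/s,\qquad p=-r'/r,\qquad q=s'/s .
\]
The principal curvatures are $-a$ with multiplicity $m$, $b$ with multiplicity $k-1$, $c$, and $0$. The cone is therefore minimal exactly when $c=ma-(k-1)b$. Differentiating the definitions gives
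\begin{equation}\label{eq:abpq}
a'=p(c+a),\qquad b'=q(c-b),\qquad p'=1-ac+p^2,\qquad q'=-1-bc-q^2 .
\end{equation}
The orthogonal matrix $(\Gamma,\Gamma',\nu)$ has first two rows $r(1,-p,-a)$ and $s(1,q,b)$. Hence
\begin{equation}\label{eq:rows}
\begin{gathered}
pq=1-ab,\qquad r^{-2}=1+p^2+a^2,\qquad s^{-2}=1+q^2+b^2,\\
(z,z',\nu_z)=rs\,(aq-bp,\,-a-b,\,p+q).
\end{gathered}
\end{equation}
We use the variables
\[
\xi=\frac ab,\quad \kappa=\frac cb=m\xi-k+1,\quad \varphi=pq,\quad \omega=\frac{bp}{aq},\quad j=1-\omega,\quad Z=1+\omega\xi-j\kappa .
\]
In these terms $z=rsaqj$ and
\begin{equation}\label{eq:tau}
a^2=(1-\varphi)\xi,\qquad p^2=\omega\varphi\xi,\qquad \tau:=r^{-2}-1=\xi(1-j\varphi).
\end{equation}
Logarithmic differentiation, using \eqref{eq:abpq}, gives
\begin{equation}\label{eq:system}
p\,\xi'=\varphi\xi Z,\qquad p\,\omega'=\omega(Z+2\varphi j\kappa),\qquad p\,\varphi'=-\varphi(1-\varphi)(Z+2\kappa-2).
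\end{equation}

For $a_0>0$, consider the smooth even solution with $\Gamma(0)\parallel(1,0,a_0)$, $\Gamma'(0)=(0,1,0)$ and $\nu_z(0)>0$. It exists locally and depends continuously on $a_0$, by the standard theory of regular singular initial value problems. At $t=0$ we have $a=a_0$ and $c=b$, so
\[
\xi=k/m,\qquad \kappa=1,\qquad \omega=Z=0,\qquad \varphi=p'=1-ma_0^2/k .
\]
For $a_0=\sqrt{k/m}$ the solution is the Lawson cone, with $p\equiv0$, $\tau\equiv k/m$ and $\theta=\frac\pi2$.

\subsection{Comparison and capillary angle}

\begin{proposition}\label{prop:ode}
Let $0<a_0<\sqrt{k/m}$. The curve first reaches $z=0$ at a finite time $t_*$, at an angle $\theta\in(0,\frac\pi2)$, and every such angle occurs. On $(0,t_*]$ the functions $a,b,p,q$ are positive, $\omega$ increases from $0$ to $1$, and $k/m\le\xi\le\bar\xi(\omega)$, where we may take
\[
\bar\xi=\frac{2k}{m(2-\omega)}\ \text{ if }m\ge2,\qquad
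\bar\xi=k(1+\omega+\omega^2)\ \text{ if }m=1,\qquad
\bar\xi=\frac{4-\omega}{8-5\omega}\ \text{ if }(m,k)=(4,2).
\]
In particular, $\tau\le 2k/m$ if $m\ge2$, and $\tau\le3k$ if $m=1$.
\end{proposition}

\begin{proof}
Let $(0,t_*)$ be the maximal interval on which $a,b,p,q,\kappa,j$ are positive. There $0<\varphi<1$, and
\[
pZ'=2\omega\varphi j\kappa(\kappa+\xi)+\bigl[\omega(\kappa+\xi)-(mj-\omega)\varphi\xi\bigr]Z .
\]
The first term is positive, and the bracket is negative for small $t$. Thus $Z'>0$ at every zero of $Z$, and also at every small $t$ with $Z\le0$. Since $Z(0)=0$, it follows that $Z>0$. So $\xi$ and $\omega$ increase, $\varphi$ decreases, and $\kappa\ge1$.

Take $\omega$ as the independent variable. Since $\varphi\le1$,
\begin{equation}\label{eq:Phi}
\frac\omega\xi\,\frac{d\xi}{d\omega}=\frac{\varphi Z}{Z+2\varphi j\kappa}\le\frac{1+\omega\xi-j\kappa}{1+\omega\xi+j\kappa}=:\Phi(\xi,\omega).
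\end{equation}
The ratio $(1+\omega\xi)/\kappa$ decreases in $\xi$, so $\Phi$ is nonincreasing in $\xi$. If
\[
\Phi(\bar\xi,\omega)\le\frac{\omega}{\bar\xi}\,\frac{d\bar\xi}{d\omega},
\]
then $\log(\xi/\bar\xi)$ is nonincreasing wherever it is positive. It vanishes at $\omega=0$, so $\xi\le\bar\xi$. For the three choices of $\bar\xi$, the displayed condition is equivalent to, respectively,
\begin{gather*}
\omega\bar\xi\le m\bar\xi-k=\tfrac m2\,\omega\bar\xi,\\
(1+\omega)\bigl(1+k\omega(1+\omega+\omega^2)\bigr)\le(1+2\omega+3\omega^2)\bigl(1+k\omega(1+\omega)\bigr),\\
\frac{3\omega}{8-4\omega-\omega^2}\le\frac{12\omega}{(4-\omega)(8-5\omega)} .
\end{gather*}
The first two are clear, and the third reduces to $3\omega\le4$.

By \eqref{eq:Phi} we have $d\xi/d\omega\le\xi Z/\omega$, and therefore $dZ/d\omega\ge-CZ/\omega$. So $Z$ is bounded away from zero near $t_*$. By \eqref{eq:system}, so is $\varphi$. By \eqref{eq:tau}, the quantities $a,b,p,q,\omega'$ then stay between positive constants near $t_*$. Hence $t_*<\infty$ and $\omega(t_*)=1$, which means $z(t_*)=0$.

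At $t_*$, \eqref{eq:rows} gives $\tan\theta=a/p=b/q$, so $\sin^2\theta=ab=1-\varphi$. Moreover
\[
0\le\frac{d}{d\omega}\log(1-\varphi)\le\frac{Z+2\kappa-2}{\omega(Z+2j\kappa)}\le C(m,k),
\]
because $Z+2j\kappa\ge1$ and $Z+2\kappa-2=\omega(\kappa+\xi)+\kappa-1\le C\omega$. Thus $ma_0^2/k\le\sin^2\theta\le Ca_0^2$. The curve crosses $z=0$ transversally, so $\theta$ is continuous in $a_0$ and takes every value in $(0,\frac\pi2)$.
\end{proof}

These are the cones $\bC_{n,k,\theta}$, and $a_0$ is the initial height used in \cite[\S3]{FTW}. What follows applies to every $a_0\in(0,\sqrt{k/m}\,]$.

\subsection{An auxiliary function}
The function $\vartheta=jp$ vanishes at $t=0$ and at $t=t_*$. Define
\begin{equation}\label{eq:Sdef}
S=-r^2\Bigl[\vartheta'+\Bigl((k-1)(p+q)+\frac{2cp}a\Bigr)\vartheta\Bigr].
\end{equation}
For the Lawson cone we set $\vartheta=S=0$. Otherwise we substitute
\begin{gather*}
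\vartheta'=j\bigl(1-(1-\varphi)\kappa+\omega\varphi\xi\bigr)-\omega(Z+2\varphi j\kappa),\\
q\vartheta=j\varphi,\qquad p\vartheta=j\omega\varphi\xi,\qquad cp\vartheta/a=j\omega\varphi\kappa,
\end{gather*}
and obtain
\begin{align}
(1+\tau)S&=j^2(m\xi-k)+\omega^2(1+\xi)-(\xi-\tau)(m+k\omega)\label{eq:S1}\\
&=m\tau-k-kjp^2+\omega\bigl[2-(2-\omega)\kappa+\omega\xi\bigr].\label{eq:S2}
\end{align}

\begin{lemma}\label{lem:S}
$(i)$ Let $(m,k)=(4,2)$ and $\chi=r^2(1+\frac13jp^2)$. Then $\frac12\le\chi<1$ and $S\ge4-6\chi$.

$(ii)$ Let $m\ge2$, with $m\ge6$ if $k=1$. Put $\eta=m\tau/(2k)\in(0,1]$. Then $S\ge L(\eta)$, where $L$ is the affine function with $L(0)=-k$ and with $L(1)=1$ if $k\ge2$, $L(1)=\frac{19}{20}$ if $k=1$.
\end{lemma}

\begin{proof}
Both claims are immediate for the Lawson cone, so assume $a_0<\sqrt{k/m}$.

$(i)$ The bracket in \eqref{eq:S2} equals $4-\omega-(8-5\omega)\xi$, which is nonnegative by Proposition~\ref{prop:ode}. Hence $S\ge r^2(4\tau-2-2jp^2)=4-6\chi$. Also $\frac12\le r^2\le\chi\le r^2(1+p^2)<1$.

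$(ii)$ Fix $\xi$ and $\omega$. By \eqref{eq:S1}, $(1+\tau)(S-L)$ is concave in $\tau$. By \eqref{eq:tau}, it suffices to consider $\tau=\xi$ and $\tau=\omega\xi$.

Let $\tau=\xi$. Then $\delta:=2\eta-1$ lies in $[0,\omega/(2-\omega)]$, so $\omega^2+j^2\delta\ge\delta$. We have
\[
S=\omega^2+\frac{kj^2\delta}{1+\xi}.
\]
If $k\ge2$, then $j^2\delta\le j/2\le1-\eta$ gives $S\ge\delta-(1-\eta)\ge L$. If $k=1$, then $j^2\delta\le j^2\omega\le\frac4{27}$ and $\xi\le\eta/3$ give $S\ge\delta-j^2\delta\xi\ge\delta-\eta/20=L$.

Let $\tau=\omega\xi$. Then $\eta\le\omega/(2-\omega)$, that is, $j\le(1-\eta)/(1+\eta)$. Using \eqref{eq:S1} and $n\tau=2k\eta+(k+1)\tau$,
\[
(1+\tau)(1-S)=j\bigl[2+(k-1)j+n\tau\bigr]\le j(k+1)(1+\eta+\tau)\le(k+1)(1-\eta)(1+\tau).
\]
Thus $S\ge-k+(k+1)\eta\ge L$.
\end{proof}

\section{Construction of sub-calibrations}\label{sec:field}

\subsection{The vector field}
Put $v=-\nu_r=ar>0$. Since $|sz'-zs'|=v$, every $w\ne0$ satisfies $(|y|,z)=\rho\,(s(t),z(t))$ for a unique $\rho>0$ and $t\in[0,t_*]$. With $R(w)=\rho\,r(t)$ and $\lambda=|x|/R(w)$,
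\[
\bC=\{\lambda=1\},\qquad E_+=\{\lambda<1\},\qquad E_-=\{\lambda>1\}.
\]
We regard $r,v,\tau,\vartheta,S$ as functions of $w$ through $t$. Likewise $\nu$ and $V:=\Gamma'+p\,\Gamma$ define invariant vector fields whose components in the orbit space depend only on $t$. The field $V$ has no component along $e_r=x/|x|$.

Let $f(\lambda,t)$, $h(\lambda,t)$ and $g(\lambda)$ be locally Lipschitz, with $f=1$ and $h=g=0$ at $\lambda=1$. Define
\begin{equation}\label{eq:X}
X=\nu+v\Bigl[(1-f)\,e_r+h\,\frac wR-g\,r\vartheta\,V\Bigr].
\end{equation}

\begin{proposition}\label{prop:field}
The cone is strictly minimizing if $f,h,g$ can be chosen so that
\begin{equation}\label{eq:N}\tag{N}
f^2+2h+\tau h^2-1\le jp^2\,g\,(2h-g)
\end{equation}
and the function
\begin{equation}\label{eq:D}\tag{D}
\cE:=kh-\lambda h_\lambda+m-f_\lambda-\frac{mf}\lambda+Sg
\end{equation}
satisfies $\cE\ge0$ for $\lambda<1$ and $\cE\le0$ for $\lambda>1$, without vanishing identically on either side.
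\end{proposition}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:cal}. The field $X$ is locally Lipschitz off $K$, including at $y=0$, because $\vartheta$ is odd in $t$. It equals $\nu$ on $\bC$. On $\Pi$ we have $\vartheta=0$ and $w\cdot e_z=0$, so $X\cdot e_z=\cos\theta$.

Since $w/R=\Gamma/r-e_r$, we can write
\[
X=\nu+v\bigl[(1-f-h)e_r+h\Gamma/r-gr\vartheta V\bigr].
\]
The vectors $\Gamma$ and $V$ are orthogonal to $\nu$. Also $\Gamma\cdot V=p$ and $r^2|V|^2=1-v^2$. Expanding,
\[
\frac{|X|^2-1}{v^2}=f^2+2h+\tau h^2-1-jp^2g\bigl(2h-gj(1-v^2)\bigr).
\]
So \eqref{eq:N} implies $|X|\le1$.

It remains to show that $\dv X=(v/R)\,\cE$. The field $\nu+ve_r$ depends only on $w$, and minimality of $\bC$ says that its divergence is $mv/R$. Since $w\cdot\nabla\lambda=-\lambda$,
\[
\dv(vf e_r)=\frac vR\Bigl(f_\lambda+\frac{mf}\lambda\Bigr),\qquad
\dv\Bigl(\frac{vh\,w}R\Bigr)=\frac vR\,(kh-\lambda h_\lambda).
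\]
In the coordinates $(\rho,t)$, the volume element in $w$ is proportional to $\rho^ks^{k-1}v\,d\rho\,dt$, and $V=\rho^{-1}\partial_t+p\,\partial_\rho$. Thus $VR=0$, and $V$ annihilates $g(\lambda)$. Using $v'/v=cp/a$ and \eqref{eq:Sdef},
\[
\dv(vr\vartheta V)=\frac{(s^{k-1}v^2r\vartheta)'}{\rho\,s^{k-1}v}+\frac{kp\,vr\vartheta}\rho=-\frac vR\,S .
\]
Adding the four terms proves the claim.
\end{proof}

The two sides can be treated independently. If $g$ lies between $0$ and $2h$, then \eqref{eq:N} follows from $f^2+2h+\tau h^2\le1$.

\subsection{The side $E_+$}
For constants $\mu>-1$ and $\tau\ge0$, and for $0\le\lambda\le1$, let $h=h_{\mu,\tau}(\lambda)\ge0$ and $f$ be given by
\begin{equation}\label{eq:family}
(\tau+\mu^2\lambda^2)h^2+2(1+\mu\lambda^2)h=1-\lambda^2,\qquad f=\lambda(1+\mu h).
\end{equation}
Then $f^2+2h+\tau h^2=1$ and $h\le h_*:=1/(1+\sqrt{1+\tau})\le\frac12$, with $h=h_*$ at $\lambda=0$. As $\tau$ increases, $h$ decreases and $\tau h^2$ increases.

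\begin{lemma}\label{lem:plus}
Put $\gamma=(1+\tau)/(1+\mu)$. For the profile \eqref{eq:family},
\[
\cE=h\,(k-m\mu-\Psi)+Sg,\qquad \Psi=\frac{(1+\mu h)(1+\gamma+\tau h)}{1+(\gamma-1)h}.
\]
Let $\tau>0$ and $0<h<h_*$. Then $\Psi<1+\gamma$ if $\mu\le0$, and $\Psi<1+\max\{\gamma,\ \mu+\sqrt{1+\tau}\}$ if $\mu>0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:family} gives
\[
\lambda h_\lambda=-\frac{(1+\mu h)f^2}{1+\mu+(\tau-\mu)h}.
\]
Hence $\lambda h_\lambda+f_\lambda=(1+\mu)\lambda h_\lambda+1+\mu h=h\Psi$. Together with $m-mf/\lambda=-m\mu h$, this gives the formula for $\cE$.

If $\mu\le0$, the bound follows from $\gamma-1\ge\tau$. If $\mu>0$, then $\Psi$ is a strictly convex function of $h$ divided by a positive affine one. It is therefore less than the larger of its endpoint values, which are $\Psi(0)=1+\gamma$ and $\Psi(h_*)=\mu+1/h_*$.
\end{proof}

\subsection{The side $E_-$}
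For $\lambda>1$ we write $H=-h\ge0$ and $G=-g\ge0$. In the variable $u=1-1/\lambda\in(0,1)$,
\begin{equation}\label{eq:minus}
-\cE=kH-m-(1-u)H_u+(1-u)^2f_u+m(1-u)f+SG .
\end{equation}

\section{Minimality in dimension seven}\label{sec:seven}

\begin{proposition}\label{prop:seven}
The cone $\bC_{7,2,\theta}$ is strictly minimizing for every $\theta\in(0,\frac\pi2]$.
\end{proposition}

\begin{proof}
Here $(m,k)=(4,2)$. Let $\chi\in[\frac12,1)$ be as in Lemma~\ref{lem:S}$(i)$, and put $\tilde\tau=1/\chi-1\in(0,1]$. Then $\tau-\tilde\tau=jp^2/(3\chi)$. So \eqref{eq:N} holds provided that
\begin{equation}\label{eq:N7}
f^2+2h+\tilde\tau h^2\le1\qquad\text{and}\qquad \chi\,\zeta(2-\zeta)\ge\tfrac13,\quad\text{where }\zeta=g/h .
\end{equation}

\smallskip\noindent\textbf{Step 1: The side $E_+$.}
For each $t$, use the profile \eqref{eq:family} with $\tilde\tau$ in place of $\tau$ and with $\mu=\frac12(\tilde\tau-1)\in(-\frac12,0]$. Then $\gamma=2$. Take $g=\frac12(1-\lambda^2)$. By \eqref{eq:family},
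\[
\sigma:=2\chi\zeta=\frac{1+\frac14(1+\tilde\tau)h}{(1+\mu h)^2}.
\]
This increases with $h$. Hence $\chi\zeta\ge\frac12$ and $\zeta\le1/(2h_*)\le\frac12(1+\sqrt2)<\frac43$, which proves \eqref{eq:N7}. Since $1+\mu h\ge\frac34$, we also have $0\le\sigma-1\le\frac{20}9h$.

Lemmas~\ref{lem:plus} and~\ref{lem:S}$(i)$ give
\[
\frac{\cE}h\ge3-\Psi+(2\tilde\tau-1)(\sigma-1),\qquad
3-\Psi=\frac{h\,(3-3\mu-\tilde\tau-\mu\tilde\tau h)}{1+h}\ge\Bigl(3-\frac53\tilde\tau\Bigr)h .
\]
Since $3-\frac53\tilde\tau>\frac{20}9\max\{1-2\tilde\tau,0\}$, we conclude that $\cE>0$ for $\lambda<1$.

\smallskip\noindent\textbf{Step 2: The side $E_-$.}
Take $H=\chi\hat H$, where
\[
\hat H=\tfrac52u+2u^2-u^3,\qquad G=u+\tfrac74u^2-\tfrac54u^3,\qquad f=1+\chi\bigl(\tfrac52u-\tfrac54u^2\bigr)-2(1-\chi)u^3 .
\]
Substituting into \eqref{eq:minus} and using $S\ge4-6\chi$, we find
\[
-\cE\ge(1-\chi)(u^2-u^3+2u^4)>0 .
\]
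Next, $\chi\zeta=G/\hat H$ lies in $[\frac13,\frac12]$, because
\[
12G-4\hat H=u(2+13u-11u^2)\ge0,\qquad 2\hat H-4G=u(1-3u+3u^2)\ge0 .
\]
Thus $\zeta\le1$, and the second condition in \eqref{eq:N7} holds. For the first, put $e=2\chi-1\in[0,1)$. Then
\[
1+2\chi\hat H-\chi(1-\chi)\hat H^2-f^2=u^2\bigl[e^2P_0+2e(1-e)P_1+(1-e)^2P_2\bigr],
\]
where
\begin{align*}
16P_0&=4+68u-25u^2,\\
32P_1&=6+4u+63u^2-8u^3-8u^4,\\
64P_2&=8+4u+151u^2-16u^3-80u^4 .
\end{align*}
All three are positive on $[0,1]$. This proves \eqref{eq:N7}, and Proposition~\ref{prop:field} applies.
\end{proof}

\section{Minimality in higher dimensions}\label{sec:higher}

The remaining pairs of Theorem~\ref{thm:cones} are those in the first column of the following table. The other two columns are used in the next subsection.
\[
\begin{array}{l|c|c}
&\mu&\beta\\\hline
k=1,\ m\ge6,\ \text{ or }\ k=2,\ m\ge5&-2/5&0\\
k\ge3,\ m\ge4&-1/4&1/2\\
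m=3,\ k\ge5&0&1/2\\
m=2,\ k\ge7&1&0\\
m=1,\ k\ge15&7/2&0
\end{array}
\]

\subsection{The side $E_+$}
Take the profile \eqref{eq:family} with $\tau=\tau(t)$ and with $\mu$ from the table. If $\beta=0$, take $g=0$. Otherwise take $g=\beta h_{\mu,\tau_1}$, where $\tau_1=2k^2/(m(k+1))$ is the value of $\tau$ at which $L(\eta)=0$.

Since $h$ decreases in $\tau$, we have $g\le\beta h$ where $L\le0$, and $g\ge\beta h$ where $L\ge0$. By Lemma~\ref{lem:S}$(ii)$,
\[
Sg\ge Lg\ge\beta Lh .
\]
Since $\tau h^2$ increases in $\tau$, and $\tau\le2\tau_1$, we also have $g\le2h$. So \eqref{eq:N} holds.

By Lemma~\ref{lem:plus}, $\cE>0$ in the first three rows provided that
\[
k-m\mu+\beta L(\eta)\ge1+\frac{1+2k\eta/m}{1+\mu}\qquad\text{for }\eta=0\text{ and }\eta=1 .
\]
In each row the difference of the two sides is nondecreasing in the unbounded parameters. It therefore suffices to check the smallest pairs, where the differences are as follows.
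\[
\begin{array}{c|cccc}
(m,k)&(6,1)&(5,2)&(4,3)&(3,5)\\\hline
\eta=0&11/15&4/3&1/6&1/2\\
\eta=1&8/45&0&1/6&1/6
\end{array}
\]
In the last two rows we use $\tau\le k$ and $\tau\le3k$, respectively. The conditions become
\[
k-3\ge\max\Bigl\{\tfrac12(1+k),\ 1+\sqrt{1+k}\Bigr\},\qquad
k-\tfrac92\ge\max\Bigl\{\tfrac29(1+3k),\ \tfrac72+\sqrt{1+3k}\Bigr\}.
\]
They hold for $k\ge7$ and for $k\ge15$, respectively.

\subsection{The side $E_-$}
Put $M=m/k$. We choose $H$ and $G$ depending only on $\lambda$, with $0\le G\le2H$. We also choose functions $f_0(\lambda)$ and $f_1(\lambda)$ with
\begin{equation}\label{eq:Ni}
N_i:=1+2H-\frac{2i}MH^2-f_i^2\ge0,\qquad i=0,1 .
\end{equation}
Let $f=(1-\eta)f_0+\eta f_1$. Since $\tau=2\eta/M$, convexity of the square gives \eqref{eq:N}. By Lemma~\ref{lem:S}$(ii)$,
\[
-\cE\ge(1-\eta)D_0+\eta D_1,\qquad D_i:=kH-\lambda H_\lambda-m+(f_i)_\lambda+\frac{mf_i}\lambda+L(i)\,G .
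\]
So it suffices to have $D_0\ge0$ and $D_1>0$. When $G=0$ we simply take $f=f_1$, and only $D_1$ matters.

\smallskip\noindent\textbf{Case 1: $k\le2$.}
For $(m,k)=(6,1)$ and $(5,2)$ we use the first four rows below, with $u=1-1/\lambda$. The last four rows follow from \eqref{eq:minus} and \eqref{eq:Ni} by expansion. All decimals are exact.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
&(m,k)=(6,1)&(m,k)=(5,2)\\\hline
H&3.6u+5.4u^2-3u^3&2u+1.5u^2-u^3\\
G&u(1-u)(2.6+7.6u)&u(1-u)(1+u)\\
f_0&1+3.6u-1.1u^2&1+2u-0.6u^2\\
f_1&1+3.6u(1-u)&1+u(1-u)(2-0.5u)\\\hline
D_0&0&u(1-u)(0.8+1.2u)\\
D_1&u(1-u)(0.07+4.82u)&u^3(1-u)\\
N_0&u^2(0.04+1.92u-1.21u^2)&u^2(0.2+0.4u-0.36u^2)\\
N_1&0.12u^2(1-u)(6+64u-65u^2+25u^3)&0.05u^2(1-u)(16+60u-77u^2+21u^3)
\end{array}
\]
On $(0,1)$ these have the required signs, and $G\le2H$.

Let $m_0\in\{6,5\}$ be the value just treated, and let $m=\alpha m_0$ with $\alpha\ge1$. Replace $H,G,f_i$ by $\alpha H$, $\alpha G$ and $\tilde f_i=(1+\alpha(f_i^2-1))^{1/2}$. This multiplies $N_i$ by $\alpha$. Since $f_i\ge1$, we have $\tilde f_i\ge f_i$. The new value of $D_i/\alpha$ depends on $\alpha$ only through
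\[
m_0(1-u)\tilde f_i+(1-u)^2\,\frac{f_i\,(f_i)_u}{\tilde f_i}.
\]
This is increasing in $\tilde f_i\ge f_i$, because $(f_i)_u\le m_0$. So the signs persist for all $m\ge m_0$.

\smallskip\noindent\textbf{Case 2: $k\ge3$ and $m\ge2$.}
We now let $u=1-\lambda^{-\ell}$, with $1<\ell<k$. For $0\le\beta\le1$ we take
\[
H=Mu,\qquad G=\beta H/\lambda,\qquad f_i=\sqrt{1+2Mu(1-iu)},
\]
so that $N_i=0$. With $\ve=\ell/k$,
\[
\frac{\lambda D_i}m=f_i+\frac{\ve(1-u)(1-2iu)}{f_i}-(1+\ve)(1-u)^{1-1/\ell}+\frac{\beta L(i)}k\,u .
\]
Put $K_i=\frac1\ell+\frac1k-1-\frac{\beta L(i)}k$. The inequality $(1-u)^{1-1/\ell}<1-(1-1/\ell)u$ gives
\begin{equation}\label{eq:Di}
\frac{\lambda f_iD_i}{mu}>2M(1-iu)\,\frac{f_i-\ve(1-u)}{f_i+1}-2i\ve(1-u)-K_if_i .
\end{equation}

For $i=1$ we have $f_1\ge1$, so the fraction on the right is at least $\frac12(1-\ve)$. Hence $D_1>0$ if $K_1\le\min\{0,\ M(1-\ve)-2\ve\}$. This holds for the following choices, which cover all pairs in this case.
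\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c}
&\ell&\beta&K_1&M(1-\ve)-2\ve\\\hline
(m-2)(k-2)\ge4&\frac k{k-1}&0&0&\frac{(m-2)(k-2)-4}{k(k-1)}\\
m=2,\ k\ge7&\frac74&0&\frac1k-\frac37&-\frac3{2k}-\frac7{2k^2}\\
k=3,\ m\ge4&\frac65&\frac12&0&\frac{m-4}5\\
(m,k)=(3,5)&\frac53&\frac35&-\frac8{25}&-\frac4{15}
\end{array}
\]

In the last two rows we must also check $D_0$. There $K_0=\frac23$ and $K_0=\frac25$, respectively. For $i=0$, the right side of \eqref{eq:Di} multiplied by $f_0+1$ equals
\[
2M(f_0-\ve)+\ve(f_0^2-1)-K_0f_0(f_0+1),\qquad 1\le f_0\le\sqrt{1+2M}.
\]
It is concave in $f_0$, since $K_0\ge\ve$. It is nonnegative at both endpoints, since $K_0\le M(1-\ve)$ and $K_0\le\sqrt{1+2M}-1$. Thus $D_0\ge0$.

\smallskip\noindent\textbf{Case 3: $m=1$ and $k\ge15$.}
Here $\tau\le3k=3/M$. We use the formulas of Case 2 with $\ell=3$, $\beta=0$ and $f=f_{3/2}$. Then \eqref{eq:N} holds and $-\cE=D_{3/2}$.

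If $u\le\frac23$, then $f\ge1$, and the right side of \eqref{eq:Di} is at least $\frac23-\frac{10}k\ge0$. If $u\ge\frac23$, then $\frac9{10}\le f\le1$, and it is at least
\[
-\frac1{2k}-\frac3k+\frac9{10}\Bigl(\frac23-\frac1k\Bigr)>0 .
\]
So $\cE<0$ for $\lambda>1$.

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
The pair $(n,k)=(7,2)$ is Proposition~\ref{prop:seven}. For the other pairs, the profiles constructed in this section satisfy the hypotheses of Proposition~\ref{prop:field}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta\le\frac\pi2$. By Proposition~\ref{prop:ode} and Theorem~\ref{thm:cones}, the cone $\bC_{n,2,\theta}$ exists and is minimizing for every $n\ge7$. It is smooth away from the origin, and it is not flat because $a>0$. By Lemma~\ref{lem:cal}, $\bC_{7,2,\theta}\times\bR^{n-7}$ is minimizing. Its singular set is $\{0\}\times\bR^{n-7}\subset\Pi$.

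Finally, $\cA^{\pi-\theta}(\bR^{n+1}_+\setminus F;B)-\cA^\theta(F;B)$ does not depend on $F$. The complements of these sets therefore give the examples for angles in $(\frac\pi2,\pi)$.
\end{proof}

\end{document}
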